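# Weak soliton resolution for the fourth-order Schrödinger equation, from mass-subcritical to energy-critical powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy's weak soliton resolution theorem for $iu_t+\Delta^2u=\pm|u|^{p-1}u$ covers $1+\frac8n<p<\frac{n+4}{n-4}$. We prove a resolution into a free wave and nonradiative solutions for $n\ge5$ and $1+\frac4n<p\le\frac{n+4}{n-4}$, without symmetry or smallness assumptions. At the energy-critical power with $n\ge9$, every solution bounded in $\dot H^2$, global or not, resolves into radiation and boundedly many finite-mass bubbles, with an error tending to zero in $\dot H^2$. For $1+\frac4n<p<1+\frac8n$ the resolution holds for all $H^2$ data.

## 1. Introduction

Consider
$$iu_t+\Delta^2u=F(u):=\mu|u|^{p-1}u,\qquad x\in\mathbb R^n,\quad \mu=\pm1, \tag{E}$$
where $\mu=1$ is focusing. Put $U(t)=e^{it\Delta^2}$ and, for $n\ge5$, $p_*=\frac{n+4}{n-4}$ and $2^\#=\frac{2n}{n-4}$.

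### Previous results

Tao [T2] constructed an attractor, compact modulo translations and finite superposition, for the second-order equation with intercritical powers in dimensions at least five. Roy [R] adapted this to (E). His theorem states that if $n\ge5$, $1+\frac8n<p<p_*$, and $u$ is bounded in $H^2$, then $u(t)-U(t)u_+$ approaches in $H^2$ the sums of a fixed number of translates of elements of a compact set. In his statement, the set and the number may depend on $u$.

Soffer, Wu, Wu and Zhang [SWWZ] split solutions into a free wave and a weakly localized part when $\langle x\rangle^\sigma F(u)\in L^\infty_tL^2_x$ with $\sigma\ge4$. They obtain true localization when $n\ge9$ and $\sigma>n/2$. Their hypothesis excludes travelling waves.

For the critical powers, scattering is known in defocusing and below-threshold regimes [P, MXZ, PS], and two-bubble solutions exist for $p=p_*$, $n\ge13$ [CHM]. For recent work on the second-order equation, see [J, HJW]. I know of no earlier resolution theorem for general bounded solutions of (E) outside Roy's range.

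### Results

Let $n\ge5$. There are two settings.

* **(S)** $1+\frac4n<p<p_*$, $X=H^2$, and $G$ is the translation group.
* **(C)** $p=p_*$, $X=\dot H^2$, and $G$ consists of the maps $gf=\lambda^{-\frac{n-4}2}f\big(\frac{\cdot-x_0}{\lambda}\big)$. We call $\lambda$ the scale of $g$.

An *$M$-solution* on an interval $I$ is a weakly continuous distributional solution $u:I\to X$ with $\sup_I\|u\|_X\le M$. An $M$-solution $W$ on $\mathbb R$ is *nonradiative* if $U(-t)W(t)\rightharpoonup0$ both as $t\to+\infty$ and as $t\to-\infty$. Solitons are examples. Define
$$\mathcal A_M=\{W(0): W\text{ is a nonradiative }M\text{-solution}\}.$$
This set is $G$-invariant and contains $0$.

Let $u$ be an $M$-solution on $[0,T)$, with $T=\infty$ in (S) and $T\le\infty$ in (C). We show below that $U(-t)u(t)$ has a weak limit $u_+$ as $t\to T$. Set
$$v(t)=u(t)-U(t)u_+ .$$
A *test sequence* is either $f_k=v(t_k)$ with $t_k\to T$, or any sequence in $\mathcal A_M$.

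Write $g_k\to\infty$ if $g_k$ leaves every compact subset of $G$; then $g_k\rightharpoonup0$ as operators. Two sequences $g_k,g_k'$ are *divergent* if $g_k^{-1}g_k'\to\infty$.

A sequence $f_k$ *resolves in* a norm $Y$ if every subsequence has a further subsequence with the following property. There are $J\in\{0,1,\dots,\infty\}$, nonzero profiles $\phi^j\in\mathcal A_M$, and pairwise divergent $g^j_k\in G$, such that $(g_k^j)^{-1}f_k\rightharpoonup\phi^j$ and
$$\lim_{m\to J}\limsup_{k\to\infty}\Big\|f_k-\sum_{j\le m}g_k^j\phi^j\Big\|_Y=0 .$$
For finite $J$, the outer limit means $m=J$.

The *attractor property* holds in $Y$ if there are an integer $N$ and a compact set $\mathcal K\subset Y$, depending only on $n,p,\mu,M$, such that every $u$ as above satisfies
$$\lim_{t\to T}\operatorname{dist}_Y\Big(v(t),\Big\{\sum_{j\le N}g_jh_j:\ g_j\in G,\ h_j\in\mathcal K\Big\}\Big)=0 .$$

**Theorem 1 (energy-critical power).** Assume (C).

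(a) Every test sequence resolves in $\dot B^2_{2,q}$ for all $q>2$.

(b) If $n\ge9$, every test sequence resolves in $\dot H^2$, with $J\le J(M)<\infty$. The attractor property holds in $\dot H^2$, and $\mathcal A_M\subset H^2$. If also $u(0)\in L^2$, then $v(t_k)$ resolves in $H^2$.

**Theorem 2 (subcritical powers).** Assume (S).

(a) Every test sequence resolves in $\dot H^s$ for all $0<s\le2$.

(b) If $p\ge1+\frac8n$, then $J\le J(M)<\infty$.

(c) If $p>1+\frac8n$, the attractor property holds in $\dot H^2$. If also $n\ge9$, both the resolution and the attractor property hold in $H^2$.

All these norms are invariant under $U(t)$. So, unlike a general profile decomposition, the theorems exclude dispersed wave packets in the remainder.

For $p<1+\frac8n$, the conservation laws and the Gagliardo–Nirenberg inequality bound every $H^2$ solution. There Theorem 2(a) is unconditional. As stated, it fails at $p=1+\frac4n$; see §7.

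**Corollary 3.** If $n\ge5$, $\mu=-1$ and $1+\frac4n<p<1+\frac8n$, then every $H^2$ solution satisfies $\|u(t)-U(t)u_+\|_{\dot H^s}\to0$ for $0<s\le2$.

**Theorem 4 (radial solutions in low dimensions).** Let $2\le n\le4$, $X=H^2$, $T=\infty$ and $p>1+\frac4{n-1}$. This includes all $p>1+\frac8n$. Every radial $M$-solution has a radiation state $u_+$. Every test sequence arising from radial solutions has a subsequence converging to an element of $\mathcal A_M$ in the norms $\dot H^s$, $0<s\le2$.

### Comparison with Roy's theorem

The new cases are the energy-critical power (including finite-time blow-up with bounded norm), the mass-critical power, the range $1+\frac4n<p<1+\frac8n$, and radial data in dimensions $2,3,4$. In addition, the attractor depends only on the bound $M$ and not on the solution. We do not prove that nonradiative solutions are solitons.

For $n\ge9$, Theorem 2 contains Roy's theorem. For $5\le n\le8$, he also asserts $L^2$ control of the frequencies near zero, which I neither use nor recover. I could not verify that step. The low-frequency majorant in [R, §7] integrates to $\sum_{K\le N}K^{n\min(1,p-1)-8}$, which requires $n\ge9$.

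Bounds on the forcing alone cannot suffice there. For Schwartz $\chi$, the function $(1+t)^{-n/8}\chi((1+t)^{-1/4}x)$ has $u_+=0$, and all its mass moves to zero frequency. Yet its forcing is bounded in every $L^r$, $r\ge1$, when $n\le8$. If Roy's low-frequency assertion is granted, §5 resolves $v(t_k)$ in $H^2$ in those dimensions too.

### Method

We use the double Duhamel argument of [CKSTT, T2] as an exact identity that survives weak limits. This yields convergence of norms, in the spirit of Ball's energy method [B].

At the critical power one must also exclude energy spread thinly over many scales. We do so with the superlinear inequality (12). Its proof uses almost conservation of frequency-localized mass, an idea from [CKSTT]. The finite-mass argument is in the spirit of [KV].

## 2. Preliminaries

Constants may depend on $n,p,M$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing.

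Fix a smooth real radial $\psi$ supported in $\{\frac12\le|\xi|\le2\}$ with $\sum_{K\in2^{\mathbb Z}}\psi(\xi/K)^2=1$ for $\xi\neq0$. Put
$$P_K=\psi(D/K),\qquad a_K(f)=K^2\|P_Kf\|_2,\qquad \|f\|_{\dot B^2_{2,q}}=\|a_K(f)\|_{\ell^q}.$$

For $0\le\gamma\le n/2$, define $r(\gamma)$ by $1/r(\gamma)=1/2+\gamma/n$. The Hessian of $|\xi|^4$ is nondegenerate away from $0$. Stationary phase, scaling and interpolation therefore give the standard estimate
$$|\langle U(t)P_Kf,P_Kg\rangle|\lesssim K^{2\gamma}\langle K^4t\rangle^{-\gamma}\|P_Kf\|_{r(\gamma)}\|P_Kg\|_{r(\gamma)}. \tag{1}$$

Write $D_yf=f(\cdot+y)-f$.

**Lemma 5.** There is $\gamma_0\in(2,n/2]$ such that, with $r_0=r(\gamma_0)$, we have $\|P_KF(f)\|_{r_0}\le C_K$ whenever $\|f\|_X\le M$. In (S) one can take $C_K\lesssim K^{-\alpha}$ with $\alpha>\gamma_0-2$.

*Proof.* The kernel $\kappa_K$ of $P_K$ has mean zero, so
$$\|P_KF(f)\|_r\lesssim\int|\kappa_K(y)|\,\big\|(|f|+|f(\cdot+y)|)^{p-1}D_yf\big\|_r\,dy .$$

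In (C), use $\||f|^{p-1}\|_{n/4}\lesssim1$ and $\|D_yf\|_{2n/(n-3)}\lesssim\|D_yf\|_{\dot H^{3/2}}\lesssim|y|^{1/2}$. This gives $\gamma_0=5/2$.

In (S), the range of $p$ says exactly that $2<p\,r(2)<2^\#$. So there is $\alpha>0$ such that, for all $\gamma$ near $2$ and $q=p\,r(\gamma)$, Sobolev embedding gives $\|f\|_q\lesssim1$ and $\|D_yf\|_q\lesssim|y|^\alpha$. Choose such a $\gamma_0$ in $(2,2+\alpha)$ and apply Hölder's inequality. ∎

If $\hat\varphi\in C_c^\infty(\mathbb R^n\setminus0)$, then Duhamel's formula, (1) and Lemma 5 give
$$|\langle U(-t_2)u(t_2)-U(-t_1)u(t_1),\varphi\rangle|\le C_\varphi\int_{t_1}^{t_2}\langle t\rangle^{-\gamma_0}dt \tag{2}$$
for every $M$-solution. By density, $u_+$ exists.

### The double Duhamel identity

To each test sequence we attach $M$-solutions $u_k$ on intervals $I_k\ni0$.

* If $f_k=v(t_k)$, let $u_k=u(t_k+\cdot)$, $\ell_k^+=U(t_k)u_+$ and $\ell_k^-=U(t_k)u(0)$.
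* If $f_k\in\mathcal A_M$, let $u_k$ be nonradiative with $u_k(0)=f_k$, and let $\ell_k^\pm=0$.

In both cases $f_k=u_k(0)-\ell_k^+$, and $\ell_k^\pm$ are the weak limits of $U(-t)u_k(t)$ at the two ends of $I_k$.

For an $M$-solution $z$ on $I\ni0$, define
$$B_K(z)=-\iint_{s'<0<s,\ s,s'\in I}\langle U(-s)P_KF(z(s)),\,U(-s')P_KF(z(s'))\rangle\,ds'\,ds .$$
This converges absolutely because $\gamma_0>2$. More generally, (1) gives
$$|B_K(z)|\lesssim K^{2\gamma-8}\sup_t\|P_KF(z(t))\|_{r(\gamma)}^2\qquad(2<\gamma\le n/2). \tag{3}$$

Express $u_k(0)-\ell_k^+$ by the forward Duhamel integral and $u_k(0)-\ell_k^-$ by the backward one. Pairing them, and taking the two weak limits in succession, yields
$$\|P_Kf_k\|_2^2=B_K(u_k)+e_{K,k},\qquad e_{K,k}=\langle P_Kf_k,P_K(\ell_k^--\ell_k^+)\rangle. \tag{4}$$
In particular, $\|P_KW(0)\|_2^2=B_K(W)$ for nonradiative $W$.

For $f_k=v(t_k)$ we have $e_{K,k}=\langle P_KU(-t_k)v(t_k),P_K(u(0)-u_+)\rangle$. For each $K$ this tends to zero by weak convergence. Cauchy–Schwarz controls the tails in $K$ uniformly in $k$. Hence
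$$\sum_KK^4|e_{K,k}|\to0,\qquad\text{and}\qquad\sum_K|e_{K,k}|\to0\ \text{ if $u$ is bounded in }H^2. \tag{5}$$

Next, for any $g_k\in G$,
$$g_k^{-1}\ell_k^\pm\rightharpoonup0, \tag{6}$$
provided that $g_k\to\infty$ in the case $t_k\to T<\infty$. For $T=\infty$ this holds because $\|U(t)f\|_{2^\#}\to0$ for $f\in X$, and $G$ preserves this norm. For $T<\infty$ it holds because $\ell_k^\pm$ converge strongly.

When $t_k\to T<\infty$, Duhamel's formula also gives
$$\|P_Kf_k\|_2\lesssim_K T-t_k\to0\qquad\text{for each fixed }K. \tag{7}$$

### Weak limits are nonradiative

Extend $u_k$ to $\mathbb R$ by $U(t)\ell_k^+$ on the right of $I_k$ and by $U(t)\ell_k^-$ on the left. Then $(i\partial_t+\Delta^2)u_k=F_k:=\mathbf 1_{I_k}F(u_k)$.

**Lemma 6.** Let $g_k$ have scale $\lambda_k$ and satisfy (6). Put $\tilde u_k(t)=g_k^{-1}u_k(\lambda_k^4t)$, and let $\tilde F_k$ be its forcing. Along a subsequence there is a nonradiative $M$-solution $W$ such that, for every $t$,
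$$\tilde u_k(t)\rightharpoonup W(t)\ \text{ in }X,\qquad \tilde F_k(t)\rightharpoonup F(W(t))\ \text{ in }L^{(p+1)/p}.$$

*Proof.* The functions $\tilde u_k$ are bounded by $M$ in $X$, and their time derivatives are bounded in $X^*$. Arzelà–Ascoli gives a weakly continuous limit $W$. By Rellich's theorem, $F(\tilde u_k(t))\to F(W(t))$ in $L^1_{\rm loc}$.

If $t\notin\lambda_k^{-4}I_k$ for infinitely many $k$, then $W(t)=0$ by (6). So $\tilde F_k(t)\rightharpoonup F(W(t))$ in every case, and $W$ solves (E).

By (2),
$$|\langle U(-t)\tilde u_k(t)-g_k^{-1}\ell_k^\pm,\varphi\rangle|\lesssim_\varphi\langle t\rangle^{1-\gamma_0}\qquad(\pm t\ge0).$$
Letting $k\to\infty$ shows that $W$ is nonradiative. ∎

We use the standard profile decomposition; see [G] for (C) and [HK, ZZY] for (S). Every bounded sequence $f_k$ in $X$ has a subsequence with at most countably many pairwise divergent $g_k^j$ and nonzero weak limits $(g_k^j)^{-1}f_k\rightharpoonup\phi^j$, such that $w_k^m=f_k-\sum_{j\le m}g_k^j\phi^j$ satisfies
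$$\|f_k\|_X^2=\sum_{j\le m}\|\phi^j\|_X^2+\|w_k^m\|_X^2+o(1),\qquad\lim_{m\to J}\limsup_k\|w_k^m\|_{p+1}=0. \tag{8}$$

For a test sequence, Lemma 6 gives $\phi^j\in\mathcal A_M$. The lemma applies also when $T<\infty$, since then $f_k\rightharpoonup0$ by (7), which forces $g_k^j\to\infty$. It remains to improve the convergence of $w_k^m$.

## 3. The remainder vanishes at each frequency

Let $\mathcal D=2^{\mathbb Z}$ in (C). In (S), let $\mathcal D$ be any finite subset of $2^{\mathbb Z}$.

**Proposition 7.** Let $f_k$ be a test sequence and $K_k\in\mathcal D$. If $z_k$ is bounded in $X$ and $\|z_k\|_{p+1}\to0$, then
$$K_k^4\langle P_{K_k}f_k,P_{K_k}z_k\rangle\to0 .$$

*Proof.* We may pass to subsequences freely. If $t_k\to T<\infty$, then (7) lets us assume $|\log K_k|\to\infty$. In (C), rescale so that $K_k=1$. In (S), take $K_k$ constant.

We now have a fixed projection $P=P_K$, and (6) holds for every sequence of translations. By (4) and (5),
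$$\|Pf_k\|_2^2=B_K(u_k)+o(1).$$

*Step 1: a complete family of centres.* Put $\mathcal N(W)=\int e^{-|t|}\|W(t)\|_{p+1}^{p+1}dt$. Suppose the $W^i$ are limits, as in Lemma 6, of $u_k(t,\cdot+y_k^i)$ for pairwise divergent $y_k^i$. Lower semicontinuity on disjoint balls and Fatou's lemma give $\sum_i\mathcal N(W^i)\lesssim1$.

Choose the $y_k^i$ successively. At each stage, consider all subsequences and all centres divergent from those already chosen. Make a choice for which $\mathcal N(W^i)$ is at least half the supremum of the possible values. Stop if that supremum is zero, and otherwise pass to a diagonal subsequence.

The suprema tend to zero. Hence every limit along centres divergent from all the $y_k^i$ vanishes identically. Put
$$\Omega_{k,m}=\bigcup_{i\le m}B(y_k^i,m).$$

*Step 2: $B_K$ decouples.* Fix $s'<0<s$ and set
$$A_k=PF_k(s),\qquad A_k'=U(s-s')PF_k(s').$$
Both are bounded in $L^2\cap L^\infty$. They are convolutions of the forcing with fixed Schwartz functions. So their translates by $y_k^i$ converge pointwise, and hence in $L^2_{\rm loc}$, to
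$$A^i=PF(W^i(s)),\qquad A'^i=U(s-s')PF(W^i(s')).$$

We claim that $\lim_m\limsup_k\|A_k\|_{L^\infty(\Omega_{k,m}^c)}=0$. Otherwise, along a subsequence, there are centres $y_k$ divergent from every $y_k^i$ with $|A_k(y_k)|\ge\varepsilon>0$. The corresponding limit $W$ has $PF(W(s))(0)\neq0$, contradicting Step 1.

Since $A_k$ is bounded in $L^{r_0}$ and $r_0<2$, it follows that $\lim_m\limsup_k\|A_k\|_{L^2(\Omega_{k,m}^c)}=0$. By Fatou's lemma, $\sum_i(\|A^i\|_2^2+\|A'^i\|_2^2)<\infty$. Therefore
$$\langle A_k,A_k'\rangle\to\sum_i\langle A^i,A'^i\rangle .$$

Fatou's lemma also gives $\sum_i\|PF(W^i(t))\|_{r_0}^{r_0}\lesssim1$ uniformly in $t$. As $r_0<2$, estimate (1) bounds both $|\langle A_k,A_k'\rangle|$ and $\sum_i|\langle A^i,A'^i\rangle|$ by $C\langle s-s'\rangle^{-\gamma_0}$. This is integrable on $\{s'<0<s\}$. Dominated convergence and Fubini's theorem give $B_K(u_k)\to\sum_iB_K(W^i)$.

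*Step 3: conclusion.* Each $W^i$ is nonradiative, so (4) yields
$$\|Pf_k\|_2^2\to\sum_i\|PW^i(0)\|_2^2 .$$
Also $Pf_k(\cdot+y_k^i)\to PW^i(0)$ in $L^2_{\rm loc}$. Subtracting, we get
$$\lim_m\limsup_k\|Pf_k\|_{L^2(\Omega_{k,m}^c)}=0 .$$
For fixed $m$ the sets $\Omega_{k,m}$ have bounded measure, so $\|Pz_k\|_{L^2(\Omega_{k,m})}\to0$. Since $Pf_k$ and $Pz_k$ are bounded in $L^2$, the proposition follows. ∎

We deduce that the remainders in (8) satisfy
$$\lim_{m\to J}\limsup_k\ \sup_{K\in\mathcal D}a_K(w_k^m)=0. \tag{9}$$

Indeed, apply Proposition 7 to subsequences. For each $\varepsilon>0$ it gives $\eta>0$ and $k_0$ such that
$$\sup_{K\in\mathcal D}K^4|\langle P_Kf_k,P_Kz\rangle|\le\varepsilon$$
whenever $k\ge k_0$, $\|z\|_X\le3M$ and $\|z\|_{p+1}\le\eta$. By (8), this applies to $z=w_k^m$ for $m$ close enough to $J$ and $k$ large.

For $j\le m$ we have $(g_k^j)^{-1}w_k^m\rightharpoonup0$. The set $\{L^4P_L^2\phi^j:L>0\}$ is precompact in $\dot H^{-2}$, being a continuous curve that tends to zero at both ends. So
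$$\sup_KK^4|\langle P_Kg_k^j\phi^j,P_Kw_k^m\rangle|\to0 .$$
Subtracting these terms proves (9).

**Proof of Theorem 1(a).** Interpolate between (9) and the $\ell^2$ bound on $a_K(w_k^m)$ given by (8). ∎

## 4. The critical power in dimensions $n\ge9$

Assume (C) and $n\ge9$. Put $\alpha=\min(1,p-1)$. Choose $\delta\in(0,1)$ small, and $\beta$ close to $1$ with $1<\beta<\min(2,p,\frac{n-4}4)$, so that
$$\sigma:=2+\delta,\qquad\gamma:=3+\alpha-p\delta\qquad\text{satisfy}\qquad\gamma>2+\frac{\beta\sigma}2. \tag{10}$$
This is possible because the inequality is strict at $\delta=0$, $\beta=1$. Note that $\gamma<4<n/2$.

For $K>0$ define
$$\Theta(\xi)=\min(1,|\xi|)^\sigma,\qquad b_K(f)=K^2\|\Theta(D/K)f\|_2 .$$
Then
$$b_K^2\sim\sum_{L\le K}(L/K)^{2\delta}a_L^2+\sum_{L>K}(K/L)^4a_L^2,\qquad\sum_{K\in2^{\mathbb Z}}b_K^2\sim\|f\|_{\dot H^2}^2. \tag{11}$$
For $\Lambda\ge1$, comparing symbols gives $b_K\le\Lambda^2b_{K/\Lambda}$ and $b_{K/\Lambda}\le\Lambda^\delta b_K$.

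Below, $f=l+h$ denotes the sharp splitting into frequencies $|\xi|\le1$ and $|\xi|>1$. Both $\|l\|_{\dot H^\sigma}$ and $\|h\|_2$ are at most $b_1(f)$.

**Lemma 8.** Every $M$-solution $z$ on $I\ni0$ satisfies
$$b_K(z(t))\lesssim\langle K^4t\rangle^{\sigma/4}\,b_K(z(0)).$$

*Proof.* Write $\Theta=\Theta(D)$ and $V=\mu|z|^{p-1}$. The potential $V$ is real and bounded in $L^{n/4}$. Since $\Theta z\in L^\infty_tH^2\cap W^{1,\infty}_tH^{-2}$, the function $\|\Theta z\|_2^2$ is Lipschitz, with derivative $2\operatorname{Im}\langle Vz,\Theta^2z\rangle$.

Split $z=l+h$. Using $\Theta^2z=h+\Theta^2l$ and $\operatorname{Im}\langle Vh,h\rangle=0$, we get
$$\frac{d}{dt}b_1(z)^2=2\operatorname{Im}\langle Vl,\Theta^2z\rangle+2\operatorname{Im}\langle h,V\Theta^2l\rangle .$$
As $n>8$ and $\sigma\le4$,
$$\|Vl\|_2\le\|V\|_{n/4}\|l\|_{2n/(n-8)}\lesssim\|l\|_{\dot H^4}\le b_1(z).$$
The same bound holds for $V\Theta^2l$. Thus $|\frac d{dt}b_1^2|\lesssim b_1^2$.

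Gronwall's inequality and scaling give $b_L(z(t))\le e^{CL^4|t|}b_L(z(0))$ for all $L>0$. With $\Lambda=\langle K^4t\rangle^{1/4}$,
$$b_K(z(t))\le\Lambda^2b_{K/\Lambda}(z(t))\lesssim\Lambda^2b_{K/\Lambda}(z(0))\le\Lambda^\sigma b_K(z(0)).\qquad∎$$

**Lemma 9.** If $\|f\|_{\dot H^2}\le M$, then $\|P_1F(f)\|_{r(\gamma)}\lesssim b_1(f)^\beta$.

*Proof.* Put $b=b_1(f)\lesssim1$. By Bernstein's inequality, each contribution may be estimated in any $L^{r(\gamma')}$ with $\gamma\le\gamma'\le n/2$. We use Hölder's inequality, the embeddings $\dot H^a\subset L^{2n/(n-2a)}$, and the identity
$$(p-1)\Big(\frac12-\frac\sigma n\Big)=\frac{4-(p-1)\delta}n .$$

First, $|F(f)-F(l)|\lesssim|l|^{p-1}|h|+|h|^p$.

* The term $|l|^{p-1}|h|$ is $O(b^p)$ with $\gamma'=4-(p-1)\delta$.
* If $p\le2$, then $\||h|^p\|_{2/p}\le b^p$. Here $\gamma'=\frac{4n}{n-4}$.
* If $p>2$, then $\||h|^p\|_1\le\|h\|_2^{(n-4)/4}\|h\|_{2^\#}^{p-(n-4)/4}\lesssim b^{(n-4)/4}$. Here $\gamma'=\frac n2$.

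It remains to treat $F(l)$. Put $D_y^2=D_y+D_{-y}$. The kernel $\kappa_1$ is even and has mean zero, so
$$P_1F(l)=\tfrac12\int\kappa_1(y)\,D_y^2F(l)\,dy .$$
Since $|F'(\zeta)-F'(\zeta')|\lesssim(|\zeta|+|\zeta'|)^{p-1-\alpha}|\zeta-\zeta'|^\alpha$, Taylor's formula gives
$$|D_y^2F(l)|\lesssim|l|^{p-1}|D_y^2l|+\sum_\pm(|l|+|l(\cdot\pm y)|)^{p-1-\alpha}|D_{\pm y}l|^{1+\alpha}.$$

We have $\|D_y^2l\|_{\dot H^{\delta}}\lesssim|y|^2b$ and $\|D_yl\|_{\dot H^{1+\delta}}\lesssim|y|b$. So the first term is $O(|y|^2b^p)$ with $\gamma'=4-p\delta$. The second is $O(|y|^{1+\alpha}b^p)$ with $\gamma'=3+\alpha-p\delta=\gamma$. Integrate against the Schwartz function $|\kappa_1|$.

Every power of $b$ that occurred is at least $\beta$. ∎

By (1), Lemmas 8 and 9, and (10),
$$|B_1(z)|\lesssim b_1(z(0))^{2\beta}\int_0^\infty\!\!\int_0^\infty\frac{\langle s\rangle^{\beta\sigma/4}\langle s'\rangle^{\beta\sigma/4}}{\langle s+s'\rangle^{\gamma}}\,ds\,ds'\lesssim b_1(z(0))^{2\beta}.$$
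Scaling gives $K^4|B_K(z)|\lesssim b_K(z(0))^{2\beta}$. With (4) and (5), we obtain the key inequality
$$a_K(f_k)\le C\,b_K(u_k(0))^\beta+\varepsilon_{K,k},\qquad\sum_K\varepsilon_{K,k}^2\to0. \tag{12}$$
For nonradiative data there is no error term:
$$a_K(\phi)\le C\,b_K(\phi)^\beta\qquad(\phi\in\mathcal A_M). \tag{13}$$

**Proof of Theorem 1(b).**

*Finitely many profiles.* By (11) and (13), $\|\phi\|_{\dot H^2}\lesssim\|\phi\|_{\dot H^2}^\beta$ on $\mathcal A_M$. So every nonzero $\phi\in\mathcal A_M$ has $\|\phi\|_{\dot H^2}\ge c(M)>0$. Then (8) gives $J\le J(M)$.

*Convergence in $\dot H^2$.* Let $w_k=w_k^J$, and let $q=\frac2{2-\beta}>2$ be the exponent dual to $2/\beta$. The remainder is asymptotically orthogonal to the profiles, so
$$\|w_k\|_{\dot H^2}^2=\langle\Delta f_k,\Delta w_k\rangle+o(1)\lesssim\sum_Ka_K(f_k)a_K(w_k)+o(1).$$
By (12) and Hölder's inequality, the right side is at most
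$$C\|b_K(u_k(0))\|_{\ell^2}^\beta\,\|w_k\|_{\dot B^2_{2,q}}+o(1).$$
This tends to zero by (11) and part (a).

*Finite mass.* Let $\phi\in\mathcal A_M$ and fix $\rho\in(2/\beta,2)$. For $\eta>0$ put
$$\omega_K=\max(K,\eta)^{-\rho},\qquad S=\sup_K\omega_Ka_K(\phi)<\infty .$$
Since $\rho<2$, (11) gives $\omega_Kb_K\lesssim S$, uniformly in $\eta$.

Also $b_K\to0$ as $K\to0$. So by (13) there is $K_0$, independent of $\eta$, with $\omega_Ka_K\le S/2$ for $K\le K_0$. Hence $S\lesssim K_0^{-\rho}$.

Letting $\eta\to0$ gives $b_K\lesssim_\phi K^\rho$. Then (13) gives $\|P_K\phi\|_2\lesssim_\phi K^{\rho\beta-2}$. As $\rho\beta>2$, we conclude that $\phi\in L^2$.

The statement about $u(0)\in L^2$ is proved at the end of §5, and the attractor property in §6.

## 5. Subcritical powers and low frequencies

**Proof of Theorem 2(a).** By (3) and Lemma 5, there is $\eta>0$ with $K^4|B_K(u_k)|\lesssim K^{-2\eta}$ for $K\ge1$. So (4) and (5) give
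$$\limsup_k\sum_{K>R}K^4\|P_Kf_k\|_2^2\lesssim R^{-2\eta}\qquad(R\ge1).$$

The Pythagorean expansion in (8) holds for every bounded translation-invariant nonnegative quadratic form on $H^2$, because the cross terms vanish by weak convergence. Hence $w_k^m$ obeys the same bound, uniformly in $m$.

For $s>0$, the $L^2$ bound shows that frequencies below $1/R$ contribute $O(R^{-2s})$ to $\limsup_k\|w_k^m\|_{\dot H^s}^2$. The finitely many remaining frequencies are handled by (9). Let $R\to\infty$. ∎

**Low frequencies in $L^2$.** Suppose $n\ge9$, $1+\frac8n<p\le p_*$, and the solutions are bounded in $H^2$. Then $F(u_k)$ is bounded in $L^{\max(1,2/p)}=L^{r(\gamma_1)}$, where $\gamma_1=\frac n2\min(1,p-1)>4$. By (3), (4) and (5),
$$\limsup_k\sum_{K<1/R}\|P_Kf_k\|_2^2\lesssim R^{8-2\gamma_1}. \tag{14}$$
In (S), this bound passes to $w_k^m$ as above. That proves the $H^2$ resolution in Theorem 2(c).

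**Proof of Theorem 2(b).** We use two standard results from [P].

* The Strichartz estimates hold for $\frac4q+\frac nr=\frac n2$ with $q\ge2$.
* In (S), $H^2$ data generate local solutions in $C_tH^2$. They conserve the mass and the energy $E=\frac12\|\Delta u\|_2^2-\frac\mu{p+1}\|u\|_{p+1}^{p+1}$.

Every $M$-solution is such a solution. Indeed, take the admissible pair $(q,p+1)$, for which $q>2$. On a short interval $I$, the difference $d$ of two bounded solutions with the same data obeys $\|d\|_{L^q_tL^{p+1}_x}\lesssim|I|^{1-2/q}\|d\|_{L^q_tL^{p+1}_x}$, so $d=0$.

Now let $p\ge1+\frac8n$ and $q_c=\frac{n(p-1)}4\in[2,2^\#)$. Let $W$ be nonradiative. On bounded intervals containing $0$, the endpoint Strichartz estimate gives
$$\|W\|_{L^2_tL^{2^\#}_x}\lesssim\|W(0)\|_2+\sup_t\|W(t)\|_{q_c}^{p-1}\,\|W\|_{L^2_tL^{2^\#}_x}.$$
If $\sup_t\|W(t)\|_{q_c}$ is small, it follows that $F(W)\in L^2(\mathbb R;L^{2n/(n+4)})$. Then $U(-t)W(t)$ converges strongly in $L^2$. The limit is zero, so $W=0$ by mass conservation.

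We have $\|W\|_{q_c}\lesssim\|W\|_2^{1-\theta}\|\Delta W\|_2^\theta$ with $0\le\theta<1$. Hence nonzero elements of $\mathcal A_M$ have $L^2$ norm at least $c(M)>0$, and (8) bounds $J$. ∎

If $p>1+\frac8n$, then $\theta>0$ and $q_c>2$, and $\|W\|_{p+1}^{p+1}\lesssim\|\Delta W\|_2^{q_c}$. By energy conservation and continuity, if $\|\Delta W(0)\|_2$ is small then $\|\Delta W(t)\|_2$ stays small for all $t$. This again forces $W=0$. So in this range nonzero elements of $\mathcal A_M$ are also bounded below in $\dot H^2$.

**The $H^2$ statement in Theorem 1(b).** Suppose $u(0)\in L^2$. By the equation, $u(t)-u(0)$ is locally bounded in $\dot H^2\cap\dot H^{-2}\subset L^2$. The differentiation in Lemma 8, with $\Theta=1$, shows that mass is conserved. Thus (14) applies.

The scales $\lambda_k^j$ are bounded above, since $\|(g_k^j)^{-1}f_k\|_2=(\lambda_k^j)^{-2}\|f_k\|_2$ and $\phi^j\ne0$. As $\phi^j\in L^2$, the part of $g_k^j\phi^j$ at frequencies below $1/R$ tends to zero in $L^2$ as $R\to\infty$, uniformly in $k$. Together with (14) and $\|w_k\|_{\dot H^2}\to0$, this gives $\|w_k\|_2\to0$. ∎

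## 6. The attractor

**Lemma 10.** Let $H$ be $H^2$ or $\dot H^2$, with $G$ acting unitarily. Fix $J<\infty$ and $c>0$. Suppose every sequence in $\mathcal A\subset H$ has a subsequence of the form $\sum_jg_k^j\phi^j+o_H(1)$, with at most $J$ terms, pairwise divergent $g_k^j$, and $\|\phi^j\|_H\ge c$. Then there is a compact $\mathcal K\subset H$ such that every $f\in\mathcal A$ equals $\sum_{j\le J}g_jh_j$ with $g_j\in G$ and $h_j\in\mathcal K$.

*Proof.* There is a finite set $S_0\ni0$ such that each $f\in\mathcal A$ lies within $c/2$ of a sum $\sum_{j\le J}g_j(f)s_j$ with $s_j\in S_0$. Otherwise, take increasing finite sets with dense union, and let $f_k$ fail for the $k$-th set. This sequence contradicts the hypothesis. Fix the elements $g_j(f)$.

Call a map $R:\mathcal A\to H$ *adapted* if every sequence $f_k$ has a subsequence along which
$$R(f_k)=\sum_{i\in\mathcal I}g_i(f_k)\psi^i+o_H(1),$$
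where the $g_i(f_k)$, $i\in\mathcal I$, are pairwise divergent.

The identity map is adapted. To see this, pass to a subsequence on which every relevant quotient of group elements either converges or tends to infinity. No $g_k^j$ is divergent from all the $g_i(f_k)$, since otherwise weak lower semicontinuity would give $\|\phi^j\|_H\le c/2$. Now merge the terms whose quotients converge.

By the same merging, an adapted map stays adapted after subtracting $\sum_jg_j(f)s_j(f)$, where the $s_j(f)$ range over a finite set.

Suppose $R$ is adapted and $\|R(f)\|_H\le\rho$ for all $f$. Then every $\psi^i$ has norm at most $\rho$. The contradiction argument of the first paragraph gives a finite set $S$ in the closed ball of radius $\rho$, and elements $s_j(f)\in S$, with
$$\Big\|R(f)-\sum_jg_j(f)s_j(f)\Big\|_H\le\rho/2\qquad\text{for all }f\in\mathcal A .$$

Iterating produces finite sets $S_m$ in the ball of radius $2^{-m}c$, for $m\ge1$. The set $\mathcal K=S_0+S_1+S_2+\cdots$ is compact and has the required property. ∎

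Sequences in $\mathcal A_M$ are test sequences. So §§4 and 5 verify the hypothesis of Lemma 10 for $\mathcal A=\mathcal A_M$, in each case where the attractor property is claimed.

The resolution of $v(t_k)$ along arbitrary times shows that $v(t)$ approaches the sums of $J(M)$ elements of $\mathcal A_M$. The attractor property follows with $N=J(M)^2$. This completes the proofs of Theorems 1 and 2. ∎

## 7. The remaining statements

**Proof of Corollary 3.** We use the Morawetz estimate of [P], which follows [LS]. For $n\ge5$, defocusing energy-subcritical solutions satisfy
$$\int_0^\infty\!\!\int\frac{|u|^{p+1}}{|x|}\,dx\,dt\lesssim\sup_t\|u(t)\|_{H^2}^2 .$$

For a smooth cutoff $\chi$ and $R\ge1$, integration by parts gives $|\frac d{dt}\int\chi(x/R)|u|^2dx|\lesssim1/R$. Therefore
$$\limsup_{t\to\infty}\|u(t)\|^2_{L^2(|x|>At)}\lesssim1/A .$$
By interpolation with $L^{2^\#}$, the $L^{p+1}$ norm on this region is also small for large $A$.

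If $\liminf_{t\to\infty}\|u(t)\|_{p+1}>0$, the Morawetz integral would then diverge like $\int dt/t$. So $\|u(t_k)\|_{p+1}\to0$ for some $t_k\to\infty$. The sequence $v(t_k)$ has no nonzero profile, and Theorem 2(a) gives $\|\Delta v(t_k)\|_2\to0$.

Since $U(-t)v(t)\rightharpoonup0$,
$$2E=\|\Delta u_+\|_2^2+\|\Delta v(t)\|_2^2+\tfrac2{p+1}\|u(t)\|_{p+1}^{p+1}+o(1).$$
Along $t_k$ this gives $2E=\|\Delta u_+\|_2^2$. Hence $\|\Delta v(t)\|_2\to0$ as $t\to\infty$. Interpolate with the $L^2$ bound. ∎

**Proof of Theorem 4.** Fix $2<\nu<\frac{(p-1)(n-1)}2$. Radial functions satisfy $|f(x)|\lesssim|x|^{-(n-1)/2}\|f\|_{H^1}$, and $H^2$ embeds compactly in $L^{2p}_{\rm loc}$. So $f\mapsto\langle x\rangle^\nu F(f)$ is bounded, and weak-to-strong continuous, from radial balls of $H^2$ into $L^2$.

In place of (1) we use
$$|\langle U(t)P_Kf,P_Kg\rangle|\le C_K\langle K^3t\rangle^{-\nu}\|\langle x\rangle^\nu f\|_2\|\langle x\rangle^\nu g\|_2,$$
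where $C_K\lesssim1$ for $K\ge1$. This is trivial for $K^3|t|\le1$. Otherwise, split $f$ and $g$ at $|x|=K^3|t|/10$. The weights control every term with an exterior part. Between the two interior parts, nonstationary phase bounds the kernel by $C_NK^n(K^4|t|)^{-N}$ for every $N$.

With this estimate, (2), (4), (5) and Lemma 6 with $g_k=\mathrm{id}$ hold for radial solutions, by the same proofs. Along a subsequence, $u_k(t)\rightharpoonup W(t)$ with $W$ nonradiative, and $f_k\rightharpoonup W(0)$.

Dominated convergence gives $B_K(u_k)\to B_K(W)$. So $\|P_Kf_k\|_2\to\|P_KW(0)\|_2$, and $P_Kf_k$ converges strongly for each $K$.

For $K\ge1$ we have $|B_K(u_k)|\lesssim K^{-6}$, which together with (5) controls the high frequencies in $\dot H^2$. The mass controls the low frequencies in $\dot H^s$ for $s>0$. ∎

**Failure of Theorem 2(a) at $p=1+\frac4n$.** Take $\mu=1$ and $0<\omega\le1$. Let $L_\omega$ have symbol
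$$|\xi|^4-4\xi_1+3+\omega=(|\xi|^2-1)^2+2|\xi-e_1|^2+\omega .$$
Its quadratic form is equivalent to the squared $H^2$ norm, and $2<p+1<2^\#$. By standard concentration-compactness [L], the infimum $S_\omega=\inf_{f\ne0}\langle L_\omega f,f\rangle/\|f\|_{p+1}^2$ is attained. Testing with $e^{ix_1}\chi(\sqrt\omega\,x)$ gives $S_\omega\lesssim\omega^{2/(n+2)}$.

A multiple $Q_\omega$ of a minimizer solves $L_\omega Q_\omega=|Q_\omega|^{p-1}Q_\omega$, and
$$\langle L_\omega Q_\omega,Q_\omega\rangle=\|Q_\omega\|_{p+1}^{p+1}=S_\omega^{(n+2)/2}\lesssim\omega .$$
So $Q_\omega$ is bounded in $H^2$. As $\omega\to0$, it tends to zero in $L^{p+1}$, and $\|(\nabla-ie_1)Q_\omega\|_2\to0$. By the Gagliardo–Nirenberg inequality,
$$\|(\nabla-ie_1)Q_\omega\|_2^2\lesssim\|Q_\omega\|_{p+1}^{p+1}\lesssim\|Q_\omega\|_2^{4/n}\|(\nabla-ie_1)Q_\omega\|_2^2 .$$
Thus $\|Q_\omega\|_2\gtrsim1$. Since $\hat Q_\omega$ concentrates at $e_1$, also $\|\Delta Q_\omega\|_2\gtrsim1$ for small $\omega$.

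The travelling wave $e^{-i(3+\omega)t}Q_\omega(x+4te_1)$ solves (E). It is nonradiative, because free waves with Schwartz data tend to zero uniformly in $x$. Letting $\omega\to0$, we obtain a sequence in some $\mathcal A_M$ that has no nonzero profile and does not tend to zero in $\dot H^2$. Hence Theorem 2(a), which includes sequences in $\mathcal A_M$, does not extend to this exponent.
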